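\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newcommand{\qed}{\ \rule[-1pt]{4pt}{8pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\Mo}{\mathcal{M}_0}
\newcommand{\Ke}{\mathcal{K}_\varepsilon}
\newcommand{\Ord}{\mathcal{O}}
\begin{document}

\begin{center}
{\large\textbf{A SHORT PROOF OF THE ACCURACY}}\\[1ex]
{\large\textbf{OF THE CSP REDUCTION METHOD}}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
This article gives a short proof of the theorem of Zagaris, Kaper,
and Kaper that $q$ iterations of the Computational Singular
Perturbation (CSP) method locate the slow manifold of a fast--slow
system with an error of $\Ord(\eps^{q+1})$.
Up to an invertible factor, an iteration replaces the fast amplitudes
by their time derivatives, and on the slow manifold each time
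derivative supplies a factor~$\eps$.
The proof uses only the chain rule and the implicit function theorem,
in the original coordinates.
It covers the full and one-step methods at once and allows
a general initial basis.
\end{small}

\section{Introduction and Summary of Results \label{s-intro}}

A system of kinetic equations with widely separated time scales
can be reduced once its slow manifold is known.
The Computational Singular Perturbation (CSP) method of Lam and
Goussis~\cite{L-1993,LG-1994} looks for this manifold by iteration.
It expands the vector field in a point-dependent basis, refines the
basis, and sets the fast coordinates, or \emph{amplitudes},
of the vector field equal to zero.

Zagaris, Kaper, and Kaper~\cite[Theorem~3.1]{ZKK-2004a} proved that,
for a fast--slow system with small parameter $\eps$, the manifold
obtained after $q$ refinements is correct through order $\eps^q$.
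They first treat a truncated, one-step method by matching Taylor
coefficients, and then compare the full method with the truncated one
in a second induction.
The same authors later analyzed the fast fibers~\cite{ZKK-2004b},
related CSP to the zero-derivative principle~\cite{ZKK-2005},
and derived a more concise proof of the theorem from the fact that
a CSP iteration commutes with changes of coordinates~\cite{KKZ-2015}.
Lizarraga and Wechselberger~\cite{LW-2020} adapted the method
to systems that are not in standard fast--slow form.

Here we prove the theorem (Theorem~\ref{t-main}) directly from
the refinement formula.
That formula implies the exact relation
\[
  \Lambda^{11}_{(q)} f^1_{(q+1)} = \frac{df^1_{(q)}}{dt}
\]
between the fast amplitudes $f^1_{(q)}$ and $f^1_{(q+1)}$ in two
consecutive bases.
On the critical manifold, the square matrix $\Lambda^{11}_{(q)}$
is invertible for every $q$.
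On the slow manifold, $d/dt$ is $\eps$ times a derivative in the slow
variables.
Hence $f^1_{(q)}$ is $\Ord(\eps^{q+1})$ there, and the implicit
function theorem converts this residual into an error of the
same order.

The refinement formula is due to Lam and Goussis, and its connection
with repeated time differentiation is the subject of~\cite{ZKK-2005}.
The smallness of time derivatives on a slow manifold is the idea behind
the bounded-derivative principle of Kreiss~\cite{K-1979} and the
zero-derivative principle~\cite{GKKZ-2005,ZGKK-2009}.
The contribution of this article is to show that these two facts,
with a few lines of linear algebra, give a complete proof for the
full CSP method.

Section~\ref{s-general} sets out the hypotheses.
Section~\ref{s-CSP} defines the method and states the theorem,
and Section~\ref{s-proof} contains the proof.
Section~\ref{s-MMH} illustrates it on an enzyme reaction, and
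Section~\ref{s-discussion} compares it with earlier arguments.

\section{Fast--Slow Systems of ODEs \label{s-general}}

We consider the system $dx/dt = g$ with $x=(y,z)$ and
$g=(\eps g_1,g_2)$, that is,
\begin{equation}
  y' = \eps g_1(y,z,\eps), \quad z' = g_2(y,z,\eps), \qquad
  y\in\mathbf{R}^m, \; z\in\mathbf{R}^n .
  \label{system}
\end{equation}
The functions $g_1$ and $g_2$ are smooth ($C^\infty$).
Let $h_0$ be a smooth function on a compact domain
$K\subset\mathbf{R}^m$ such that, for all $y \in K$,
\begin{equation}
  g_2(y,h_0(y),0)=0, \qquad
  J(y) = D_z g_2(y,h_0(y),0) \ \mbox{is invertible}.
  \label{hyp}
\end{equation}
The graph of $h_0$ is the critical manifold $\Mo$.
The phrases ``on $\Mo$'' and ``near $\Mo$'' refer to the points
$(y,z,\eps)=(y,h_0(y),0)$, $y\in K$.
For a function $u$ of $(y,\eps)$, we write $u=\Ord(\eps^k)$ if
$u=\eps^k v$ with $v$ smooth on $K\times[0,\eps_0]$ for some $\eps_0>0$.
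Such an estimate is uniform in $y$ and survives differentiation
with respect to~$y$.

The graph of a function $z=h(y,\eps)$ is locally invariant when $h$
solves the \emph{invariance equation},
\begin{equation}
  g_2(y,h,\eps) - \eps (D_y h)\, g_1(y,h,\eps) = 0 .
  \label{inveq}
\end{equation}
Substitute a formal series $h_0+\eps h_1+\eps^2h_2+\cdots$ for $h$.
For $j\ge1$, the coefficient of $\eps^j$ on the left is $Jh_j$ plus
terms determined by $h_0,\ldots,h_{j-1}$.
Thus Eq.~(\ref{inveq}) defines unique smooth functions $h_1,h_2,\ldots$
on~$K$.

In~\cite{ZKK-2004a}, the eigenvalues of $J$ are assumed to have negative
real parts.
Fenichel's theorem (\cite{F-1979}, \cite[Theorem~2]{J-1995}) then
provides, for any finite $r$ and all small $\eps$, a locally invariant
\emph{slow manifold} $\Me=\{z=h_\eps(y),\ y\in K\}$, where $h_\eps(y)$ is
$C^r$ in $(y,\eps)$ and reduces to $h_0(y)$ at $\eps=0$.
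Since $h_\eps$ solves Eq.~(\ref{inveq}), its asymptotic expansion is
$\sum_j\eps^jh_j$.
This identifies the series; the proof below uses only its partial sums.

Fix an integer $N\ge0$.
From now on,
\[
  h(y,\eps) = \sum_{j=0}^N \eps^j h_j(y), \qquad
  \bar V(y,\eps) = V(y,h(y,\eps),\eps),
\]
where $V$ is any vector- or matrix-valued function that is smooth
near $\Mo$.
The time derivative of $V$ is the smooth function
$dV/dt=\eps(D_yV)g_1+(D_zV)g_2$.
By the chain rule,
\[
  \overline{dV/dt}
  = \eps (D_y\bar V)\,\bar g_1
  + \overline{D_zV}\,\bigl(\bar g_2-\eps(D_yh)\,\bar g_1\bigr) .
\]
The last factor is $\Ord(\eps^{N+1})$ by the definition of
$h_0,\ldots,h_N$.
Therefore, for $0\le k\le N$,
\begin{equation}
  \bar V=\Ord(\eps^k) \quad\Longrightarrow\quad
  \overline{dV/dt}=\Ord(\eps^{k+1}) .
  \label{gain}
\end{equation}
The case $V=x$, $k=0$ gives $\bar g=\Ord(\eps)$.

\section{The CSP Method for Fast--Slow Systems \label{s-CSP}}

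We use the formulation and notation of~\cite{ZKK-2004a}.
The method generates invertible matrices $A^{(q)}$ of order $m+n$,
with inverses $B_{(q)}$,
\[
  A^{(q)} = \bigl(A_1^{(q)},\,A_2^{(q)}\bigr), \qquad
  B_{(q)} = \begin{pmatrix} B^1_{(q)} \\ B^2_{(q)} \end{pmatrix},
  \qquad
  B^1_{(q)} = \bigl(B^{11}_{(q)},\,B^{12}_{(q)}\bigr).
\]
Here $A_1^{(q)}$ has $n$ columns, $B^1_{(q)}$ has $n$ rows, and
$B^{12}_{(q)}$ is $n\times n$.
All are functions of $(y,z,\eps)$.
The vector of fast amplitudes is $f^1_{(q)}=B^1_{(q)}g$.
The standard initial basis is a constant matrix
\begin{equation}
  A^{(0)} =
  \begin{pmatrix} 0 & A^{(0)}_{12} \\ A^{(0)}_{21} & A^{(0)}_{22}
  \end{pmatrix},
  \label{A0}
\end{equation}
with $A^{(0)}_{12}$ and $A^{(0)}_{21}$ invertible of order $m$ and $n$,
respectively.

Given the $q$th basis, and with $D=(D_y,D_z)$, one forms
\begin{equation}
  \Lambda_{(q)}
  = \Bigl(B_{(q)}\,Dg+\frac{dB_{(q)}}{dt}\Bigr)A^{(q)}
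  = \begin{pmatrix}
      \Lambda^{11}_{(q)} & \Lambda^{12}_{(q)} \\
      \Lambda^{21}_{(q)} & \Lambda^{22}_{(q)}
    \end{pmatrix},
  \label{Lambda}
\end{equation}
where $\Lambda^{11}_{(q)}$ is $n\times n$.
(Since $BA=I$, the term $(dB/dt)A$ may also be written $-B\,dA/dt$.)
With
\[
  U_{(q)} =
  \begin{pmatrix}
    0 & (\Lambda^{11}_{(q)})^{-1}\Lambda^{12}_{(q)} \\ 0 & 0
  \end{pmatrix}, \qquad
  L_{(q)} =
  \begin{pmatrix}
    0 & 0 \\ \Lambda^{21}_{(q)}(\Lambda^{11}_{(q)})^{-1} & 0
  \end{pmatrix},
\]
the next basis is
\begin{equation}
\begin{aligned}
  A^{(q+1)} &= A^{(q)}(I-U_{(q)})(I+L_{(q)}), \\
  B_{(q+1)} &= (I-L_{(q)})(I+U_{(q)})B_{(q)} .
\end{aligned}
  \label{update}
\end{equation}
These two matrices are again mutually inverse, because
$U_{(q)}^2=L_{(q)}^2=0$.

The \emph{CSP manifold} $\Ke^{(q)}$ is the graph over $K$ of the solution
$z=\psi_{(q)}(y,\eps)$ of the \emph{CSP condition} $F_{(q)}(y,z,\eps)=0$.
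Here $F_{(0)}=f^1_{(0)}$, while for $q\ge1$ the basis is evaluated on the
preceding manifold,
\begin{equation}
  F_{(q)}(y,z,\eps)
  = B^1_{(q)}\bigl(y,\psi_{(q-1)}(y,\eps),\eps\bigr)\,g(y,z,\eps) .
  \label{F}
\end{equation}

\begin{THEOREM} \label{t-main}
Assume~(\ref{hyp}).
Let $A^{(0)}$ be given by Eq.~(\ref{A0}) or, more generally, be any
smooth basis for which $\Lambda^{11}_{(0)}$ is invertible on $\Mo$.
Then, for each $q=0,1,\ldots\,$, the basis $A^{(q)}$ is defined and smooth
near $\Mo$, the CSP condition has a unique solution $\psi_{(q)}$ near
$h_0$ for all sufficiently small $\eps$, and
\begin{equation}
  \psi_{(q)}(\,\cdot\,,\eps)
  = \sum_{j=0}^q \eps^j h_j + \Ord(\eps^{q+1}),
  \quad \eps\downarrow0 .
  \label{main}
\end{equation}
In particular, if the eigenvalues of $J$ have negative real parts,
the expansions of $\Ke^{(q)}$ and $\Me$ coincide through order $\eps^q$.
\end{THEOREM}

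The last assertion, for the basis~(\ref{A0}), is
\cite[Theorem~3.1]{ZKK-2004a}.
The neighborhoods, the range of $\eps$, and the constants may depend
on~$q$.

\section{Analysis of the Full CSP Method \label{s-proof}}

The proof of Theorem~\ref{t-main} rests on one identity.
Multiply Eq.~(\ref{Lambda}) on the right by $B_{(q)}$ and keep the first
$n$ rows.
The left member becomes
$\Lambda^{11}_{(q)}B^1_{(q)}+\Lambda^{12}_{(q)}B^2_{(q)}$.
By Eq.~(\ref{update}),
$B^1_{(q+1)}=B^1_{(q)}+(\Lambda^{11}_{(q)})^{-1}\Lambda^{12}_{(q)}B^2_{(q)}$.
Hence, wherever $\Lambda^{11}_{(q)}$ is invertible,
\begin{equation}
  \Lambda^{11}_{(q)}\,B^1_{(q+1)} = B^1_{(q)}\,Dg+\frac{dB^1_{(q)}}{dt} .
  \label{key}
\end{equation}
This is the refinement formula of Lam and Goussis~\cite{L-1993,LG-1994}.

\subsection{The Bases on $\Mo$ \label{ss-bases}}

We show that $\Lambda^{11}_{(q)}$ and $B^{12}_{(q)}$ are invertible on
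$\Mo$ for all $q$.
On $\Mo$ we have $g=0$, so all time derivatives vanish.
The first $m$ rows of $Dg$ vanish as well, so
$B^1_{(q)}Dg=B^{12}_{(q)}Dg_2$, where $Dg_2=(D_yg_2,\,J)$.
Thus $\Lambda^{11}_{(q)}$ is a product of two $n\times n$ matrices,
\[
  \Lambda^{11}_{(q)} = B^{12}_{(q)}\,C_{(q)}, \qquad
  C_{(q)} = (Dg_2)\,A_1^{(q)} \qquad \mbox{on } \Mo .
\]
For the basis~(\ref{A0}), this gives
$\Lambda^{11}_{(0)}=(A^{(0)}_{21})^{-1}JA^{(0)}_{21}$,
which is invertible.

Suppose that $A^{(q)}$ is smooth near $\Mo$ and $\Lambda^{11}_{(q)}$ is
invertible on $\Mo$.
Then $A^{(q+1)}$ is defined and smooth near $\Mo$, and both factors
$B^{12}_{(q)}$ and $C_{(q)}$ are invertible on $\Mo$.
Canceling $B^{12}_{(q)}$ in Eq.~(\ref{key}), we find
\[
  C_{(q)}\,B^1_{(q+1)} = Dg_2 \qquad \mbox{on } \Mo .
\]
The last $n$ columns of this equation read $C_{(q)}B^{12}_{(q+1)}=J$.
Multiplying the equation on the right by $A_1^{(q+1)}$ gives
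$C_{(q)}=C_{(q+1)}$.
Hence $\Lambda^{11}_{(q+1)}=C_{(q)}^{-1}JC_{(q)}$ is invertible on $\Mo$,
and the claim follows by induction.

\subsection{The Fast Amplitudes \label{ss-amplitudes}}

Apply both members of Eq.~(\ref{key}) to $g$.
Since $(Dg)g=dg/dt$, the product rule gives
\begin{equation}
  f^1_{(q+1)} = \bigl(\Lambda^{11}_{(q)}\bigr)^{-1}\,\frac{df^1_{(q)}}{dt}
  \qquad \mbox{near } \Mo .
  \label{f-rec}
\end{equation}
We start from $\bar f^1_{(0)}=\bar B^1_{(0)}\bar g=\Ord(\eps)$.
By~(\ref{gain}), each application of Eq.~(\ref{f-rec}) raises the order
by one, so
\begin{equation}
  \bar f^1_{(q)} = \Ord(\eps^{q+1}), \qquad q=0,1,\ldots,N .
  \label{f-order}
\end{equation}

\subsection{Proof of Theorem~\ref{t-main} \label{ss-end}}

We show by induction on $q\le N$ that $\psi_{(q)}$ exists and that
$\psi_{(q)}-h=\Ord(\eps^{q+1})$.
First, $h$ nearly solves the CSP condition,
$\bar F_{(q)}=\Ord(\eps^{q+1})$.
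For $q=0$, this is Eq.~(\ref{f-order}).
For $q\ge1$, it follows from
\begin{equation}
  \bar F_{(q)} = \bar f^1_{(q)}
  + \bigl[B^1_{(q)}(y,\psi_{(q-1)},\eps)-B^1_{(q)}(y,h,\eps)\bigr]\,\bar g ,
  \label{residual}
\end{equation}
because the bracket is $\Ord(\eps^q)$ by the induction hypothesis and
$\bar g=\Ord(\eps)$.

Next, on $\Mo$ we have $F_{(q)}=0$ and $D_zF_{(q)}=B^{12}_{(q)}J$.
(For $q=0$, use $g=0$; for $q\ge1$, use also
$\psi_{(q-1)}(\,\cdot\,,0)=h_0$.)
This matrix is invertible by Section~\ref{ss-bases}.
Since $K$ is compact, the implicit function theorem yields, for small
$\eps$, a unique solution $\psi_{(q)}$ near $h_0$.
It is smooth and equals $h_0$ at $\eps=0$.
As $F_{(q)}$ vanishes at $z=\psi_{(q)}$,
\begin{equation}
  \bar F_{(q)} = M\,(h-\psi_{(q)}), \quad
  M=\int_0^1 D_zF_{(q)}\bigl(y,\,\psi_{(q)}+\theta(h-\psi_{(q)}),\,\eps\bigr)
  \,d\theta .
  \label{mean}
\end{equation}
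The matrix $M$ is smooth and equals $B^{12}_{(q)}J$ at $\eps=0$, so it has
a smooth inverse for small $\eps$.
Hence $\psi_{(q)}-h=\Ord(\eps^{q+1})$, which completes the induction.
The case $q=N$ is Eq.~(\ref{main}), and $N$ is arbitrary.\qed

\paragraph{Remark.}
The formula for the lower left block of $L_{(q)}$ was never used, so any
smooth matrix may take its place.
The choice $L_{(q)}=0$ is the one-step CSP method.
The proof therefore also gives \cite[Theorem~4.1]{ZKK-2004a}.

\paragraph{Remark.}
It is noted in~\cite[Section~3]{ZKK-2004a} that a start from the
eigenvectors of $Dg$ gains one order.
This follows in the same way.
Let $A^{(0)}$ be smooth and $B_{(0)}(Dg)A^{(0)}$ block-diagonal, with the
$n$ fast eigenvalues in the upper block $S$.
On $\Mo$, $\Lambda^{11}_{(0)}=S$ is invertible.
From $SB^1_{(0)}=B^1_{(0)}Dg$ we get $Sf^1_{(0)}=B^1_{(0)}\,dg/dt$, so
$\bar f^1_{(0)}=\Ord(\eps^2)$ by~(\ref{gain}) if $N\ge1$.
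For $q\le N-1$, the estimate~(\ref{f-order}) and, inductively, the bracket
in Eq.~(\ref{residual}) each improve by one order.
Hence $\psi_{(q)}=\sum_{j=0}^{q+1}\eps^jh_j+\Ord(\eps^{q+2})$.

\paragraph{Remark.}
The exponent in Eq.~(\ref{main}) is sharp for every $q$.
The system $y'=-\eps y$, $z'=y-z$ has the slow manifold
$h_\eps=y/(1-\eps)$.
Take $A^{(0)}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Its first column is an eigenvector of the constant matrix $Dg$ with
eigenvalue $-1$.
Inductively, the bases are independent of $x$, $\Lambda^{11}_{(q)}=-1$,
$L_{(q)}=0$, and the first column never changes.
Equation~(\ref{f-rec}) gives $f^1_{(q)}=(1+\eps+\cdots+\eps^q)y-z$, so
$h_\eps-\psi_{(q)}=\eps^{q+1}y/(1-\eps)$.

\section{The Michaelis--Menten--Henri Reaction \label{s-MMH}}

The proof also produces the leading error term.
We compute it for $q=1$ in the example of~\cite[Section~6]{ZKK-2004a},
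\[
  s'=\eps\bigl(-s+(s+\kappa-\lambda)c\bigr), \qquad c'=s-(s+\kappa)c ,
\]
where $y=s\ge0$, $z=c$, and $\kappa>\lambda>0$.
Put $\sigma=s+\kappa$ and take $N=2$.
Then $J=-\sigma$, $h_0=s/\sigma$, $h_1=\kappa\lambda s/\sigma^4$, and
$\bar g_1=-\lambda s/\sigma+\Ord(\eps)$.

With the initial basis of the last remark, $f^1_{(0)}=s-\sigma c$,
$\psi_{(0)}=h_0$, $\Lambda^{11}_{(0)}=-\sigma$, and
$B^1_{(1)}=((c-1)/\sigma,\,1)$.
Direct substitution and Eq.~(\ref{f-rec}) give
\[
  \bar f^1_{(0)} = -\eps\,\frac{\kappa\lambda s}{\sigma^3}+\Ord(\eps^2),
  \qquad
  \bar f^1_{(1)} = \eps^2\,\frac{\kappa\lambda^2 s(2s-\kappa)}{\sigma^6}
  +\Ord(\eps^3).
\]
The second term in Eq.~(\ref{residual}) is
$\eps^2\kappa\lambda^2s^2/\sigma^6+\Ord(\eps^3)$.
Since $M=-\sigma+\Ord(\eps)$, Eq.~(\ref{mean}) yields
\[
  \psi_{(1)}-h
  = \eps^2\,\frac{\kappa\lambda^2 s(3s-\kappa)}{\sigma^7}+\Ord(\eps^3).
\]
This is the difference between the expansions of $\Ke^{(1)}$ and $\Me$
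that are computed separately in~\cite{ZKK-2004a}.

\section{Relation to Earlier Proofs \label{s-discussion}}

The proof in~\cite{ZKK-2004a} follows the rows of $B^1_{(q)}$ and shows
that they span the normal space of $\Me$ to increasing order.
This calls for an explicit formula for $Dh_q$, estimates of all four blocks
of $\Lambda_{(q)}$, and control of a transition matrix between the one-step
and full bases.
The CSP condition, however, involves $B^1_{(q)}$ only through its product
with $g$, and that product obeys the recursion~(\ref{f-rec}).
All that one needs to know about $\Lambda_{(q)}$ is then that one block is
invertible on $\Mo$.
The one auxiliary estimate common to the two proofs is~(\ref{gain}), whose
counterpart is \cite[Lemma~A.2]{ZKK-2004a}.

The proof in~\cite{KKZ-2015} builds on the tensorial character of the CSP
quantities and on the commutation of the iteration with coordinate changes.
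The argument above needs no transformation law and no second system of
coordinates.
It does not even need an invariant manifold, so Eq.~(\ref{main}) remains
true when $J$ has nonzero imaginary eigenvalues and Fenichel's theorem
does not apply.
Working with the formal series in that situation is standard;
see Burby and Klotz~\cite{BK-2020}, who treat the zero-derivative principle
in this setting.

That principle approximates $\Me$ by the zero set of $d^qg_2/dt^q$
\cite{GKKZ-2005,ZGKK-2009}.
It corresponds to Eq.~(\ref{f-rec}) with the factor
$(\Lambda^{11}_{(q)})^{-1}$ omitted.
The observation that the two iterations differ only by a multiplicative
factor belongs to~\cite{ZKK-2005}, and it is the closest antecedent of
Section~\ref{ss-amplitudes}.
Formal estimates showing that each refinement depresses the fast amplitudes
also appear in the applied literature~\cite{LG-1994,VGCN-2005}.
(The full texts of~\cite{ZKK-2005} and~\cite{KKZ-2015} were not consulted.
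They are described here from their abstracts and from the account
in~\cite{LW-2020}.)

Finally, the particular choice of $L_{(q)}$ serves to approximate the fast
fibers.
That is a separate theorem~\cite{ZKK-2004b}, which is not treated here.

\begin{thebibliography}{99}

\bibitem{BK-2020}
J.~W. Burby and T.~J. Klotz,
Slow manifold reduction for plasma science,
arXiv:2006.06636 (2020).

\bibitem{F-1979}
N.~Fenichel,
Geometric singular perturbation theory for ordinary differential equations,
\emph{J. Differential Equations} \textbf{31} (1979) 53--98.

\bibitem{GKKZ-2005}
C.~W. Gear, T.~J. Kaper, I.~G. Kevrekidis, and A.~Zagaris,
Projecting to a slow manifold: Singularly perturbed systems and legacy codes,
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{4} (2005) 711--732.

\bibitem{J-1995}
C.~K.~R.~T. Jones,
Geometric singular perturbation theory,
in \emph{Dynamical Systems (Montecatini Terme, 1994)},
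Lecture Notes in Math. \textbf{1609}, Springer, 1995, pp.~44--118.

\bibitem{KKZ-2015}
H.~G. Kaper, T.~J. Kaper, and A.~Zagaris,
Geometry of the computational singular perturbation method,
\emph{Math. Model. Nat. Phenom.} \textbf{10} (2015), no.~3, 16--30.

\bibitem{K-1979}
H.-O. Kreiss,
Problems with different time scales for ordinary differential equations,
\emph{SIAM J. Numer. Anal.} \textbf{16} (1979) 980--998.

\bibitem{L-1993}
S.~H. Lam,
Using CSP to understand complex chemical kinetics,
\emph{Combust. Sci. Technol.} \textbf{89} (1993) 375--404.

\bibitem{LG-1994}
S.~H. Lam and D.~A. Goussis,
The CSP method for simplifying kinetics,
\emph{Int. J. Chem. Kinet.} \textbf{26} (1994) 461--486.

\bibitem{LW-2020}
I.~Lizarraga and M.~Wechselberger,
Computational singular perturbation method for nonstandard slow-fast systems,
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{19} (2020) 994--1028;
arXiv:1906.06049.

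\bibitem{VGCN-2005}
M.~Valorani, D.~A. Goussis, F.~Creta, and H.~N. Najm,
Higher order corrections in the approximation of low-dimensional manifolds
and the construction of simplified problems with the CSP method,
\emph{J. Comput. Phys.} \textbf{209} (2005) 754--786.

\bibitem{ZGKK-2009}
A.~Zagaris, C.~W. Gear, T.~J. Kaper, and I.~G. Kevrekidis,
Analysis of the accuracy and convergence of equation-free projection to a
slow manifold,
\emph{ESAIM Math. Model. Numer. Anal.} \textbf{43} (2009) 757--784;
arXiv:0707.1614.

\bibitem{ZKK-2004a}
A.~Zagaris, H.~G. Kaper, and T.~J. Kaper,
Analysis of the CSP reduction method for chemical kinetics,
arXiv:math/0305355 (2003);
published in \emph{J. Nonlinear Sci.} \textbf{14} (2004) 59--91.
Numbering refers to the arXiv version.

\bibitem{ZKK-2004b}
A.~Zagaris, H.~G. Kaper, and T.~J. Kaper,
Fast and slow dynamics for the computational singular perturbation method,
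\emph{Multiscale Model. Simul.} \textbf{2} (2004) 613--638;
arXiv:math/0401206.

\bibitem{ZKK-2005}
A.~Zagaris, H.~G. Kaper, and T.~J. Kaper,
Two perspectives on reduction of ordinary differential equations,
\emph{Math. Nachr.} \textbf{278} (2005) 1629--1642.

\end{thebibliography}

\end{document}
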